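\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts, amsthm, url}

\newcommand{\Quat}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\ipr}[2]{\langle #1, #2 \rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp incidence theorems for quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solymosi and Swanepoel proved two Sylvester-Gallai type theorems for the quaternionic plane, with lines of at most $24$ points for general sets and at most $5$ points for Cartesian products.
We find the best possible constant in both, and extend the first to other division rings.
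\begin{enumerate}
\item Any $n$ noncollinear points in the quaternionic affine plane determine at least $n-1$ lines that contain only two or three of the points.
\item The same is true over every division ring of characteristic zero that is finite-dimensional over its centre or, more generally, can be approximated by complex matrices in the rank metric.
Langer's inequality also holds over these division rings.
\item If $A$ and $B$ are finite sets of quaternions, each with more than one element, then some line contains exactly two points of $A\times B$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}
By the Sylvester-Gallai theorem, finitely many noncollinear points in $\R^2$ always determine an \emph{ordinary} line, that is, a line containing exactly two of them.
This fails in $\C^2$, where the nine inflection points of a smooth cubic are a counterexample, but an inequality of Hirzebruch \cite{Hirzebruch} still provides a line with two or three points.
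Hirzebruch's proof rests on the theory of complex surfaces and does not apply to the quaternions $\Quat$.
For a finite noncollinear subset of $\Quat^2$, Solymosi and Swanepoel \cite{SS} found a line with at least $2$ and at most $24$ points, and observed that no known example requires more than $3$.
Their bound comes from the kissing number of $\R^4$, and it drops to $23$ by the uniqueness of the optimal kissing configuration \cite{LLM}.
We are not aware of any other improvement.
We show that the correct value is $3$.

\begin{theorem}\label{quaternion}
If $S\subset\Quat^2$ consists of $n$ points, not all collinear, then at least $n-1$ lines $\ell$ satisfy $2\leq\abs{S\cap\ell}\leq 3$.
\end{theorem}

The nine inflection points show that $3$ cannot be lowered.
For $n\geq5$, a set with $n-1$ points on one line shows that $n-1$ cannot be raised.

Theorem~\ref{quaternion} is a case of a more general result.
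Call a division ring $D$ \emph{approximable} if for every finite $F\subset D$ and every $\eps>0$ there are an integer $d\geq1$ and a map $\rho\colon D\to M_d(\C)$, with $\rho(0)=0$ and $\rho(1)=I$, such that the matrices
\[ \rho(x+y)-\rho(x)-\rho(y)\quad\text{and}\quad\rho(xy)-\rho(x)\rho(y) \]
have rank at most $\eps d$ for all $x,y\in F$.
This is a form of linear soficity \cite{AP}, and it forces $D$ to have characteristic zero.
Every division ring of characteristic zero that is finite-dimensional over its centre is approximable, and so are some infinite-dimensional ones, such as the Weyl division rings (Lemma~\ref{examples}).

\begin{theorem}\label{division}
Let $S$ be a noncollinear set of $n$ points in the projective plane over an approximable division ring, and let $t_k$ be the number of lines that contain exactly $k$ points of $S$.
Then $t_2+\frac34t_3\geq n-1$.
If no line contains more than $2n/3$ points of $S$, then
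\begin{equation}\label{langer}
t_2+\frac34\,t_3\geq n+\sum_{k\geq5}\frac{k(k-4)}{4}\,t_k.
\end{equation}
\end{theorem}

Over $\C$, inequality \eqref{langer} is Langer's strengthening \cite{Langer} of Hirzebruch's inequality, in a form due to Bojanowski (see \cite{Pokora}).
De Borbon and Panov \cite{BP} recently gave a short proof of the complex case, by choosing an inner product in which the points are evenly spread and then estimating a second moment on each line; see also Kroeker and Lund \cite{KL}.
Our proof of Theorem~\ref{division} is an adaptation of their argument.
We apply it to subspaces instead of points, in a form that is uniform in the dimension and tolerates errors of small rank.
Subspace arrangements were treated earlier with scaling methods by Dvir, Garg, Oliveira and Solymosi \cite{DGOS}.
Their theorem implies that a finite subset of quaternionic space with no ordinary line lies in a plane, which sharpens a result of \cite{EPS}, but it does not bound the sizes of lines within that plane.

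For grids one can ask for an ordinary line.
Solymosi and Swanepoel \cite{SS} found one in every grid in $\C^2$, and Cohen \cite{Cohen} extended this to suitable subsets of $\C^2$ lying on concurrent lines.
For grids in $\Quat^2$ the bound in \cite{SS} is $5$.
Theorem~\ref{quaternion} reduces this to $3$, and a different argument gives the optimal value.

\begin{theorem}\label{grid}
For any finite sets $A,B\subset\Quat$ with at least two elements each, some line in $\Quat^2$ contains exactly two points of $A\times B$.
It can be chosen to pass through $(a,b)$ and $(a',b')$, where $a,a'$ is a closest pair in $A$ and $b,b'$ is a furthest pair in $B$.
\end{theorem}

The idea of matching a closest pair with a furthest pair is from \cite{SS}, where it is noted that the resulting similarities preserve orientation, but this fact is left unused for quaternions.
We use it by summing the symplectic areas of equilateral triangles in $A$.
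This works unless $B$ contains a regular tetrahedron of the same diameter, and that case is handled by a direct estimate.

\section{Proofs}
Vector spaces over division rings are left vector spaces, and vectors are written as rows.
We begin with an inequality for complex matrices.
The first half of its proof is a standard scaling argument (compare \cite{Barthe, DGOS}), and the second half follows \cite{BP}.

\begin{lemma}\label{matrices}
Let $S$ be a set of $n$ elements, and let $\mathcal L$ be a family of subsets of $S$ such that any two distinct elements lie in exactly one member of $\mathcal L$.
For each $p\in S$ let $X_p$ be a complex $d\times 3d$ matrix.
Suppose that there is a random three-element subset $T\subseteq S$ that contains each $p$ with probability $3/n$, and for which the $3d\times3d$ matrix $X_T$ obtained by stacking the $X_p$, $p\in T$, is always invertible.
For $\ell\in\mathcal L$ let $r_\ell$ be the dimension of the space spanned by the rows of all the $X_p$, $p\in\ell$.
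Then
\[ \sum_{\ell\in\mathcal L}\abs{\ell}^2r_\ell\geq\frac83\,n^2d. \]
\end{lemma}

\begin{proof}
Each $X_p$ has rank $d$, so for $g\in GL_{3d}(\C)$ we may define
\[ f(g)=\sum_{p\in S}\log\det(X_pgg^*X_p^*)-\frac n3\log\det(gg^*). \]
By Fischer's inequality \cite[\S7.8]{HJ}, the determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks.
Hence
\[ \prod_{p\in T}\det(X_pgg^*X_p^*)\geq\det(X_Tgg^*X_T^*)=\abs{\det X_T}^2\det(gg^*). \]
Taking logarithms and then expectations shows that $f$ is bounded below.

For a given $g$ put
\[ Z_p=(X_pgg^*X_p^*)^{-1/2}X_pg,\qquad P_p=Z_p^*Z_p,\qquad M=\sum_{p\in S}P_p. \]
Then $P_p$ is the orthogonal projection onto the row space of $X_pg$.
These row spaces span $\C^{3d}$, so $N=3M/n$ is positive definite, and $\tr N=3d$.
Since $\log\det Y\leq\tr Y-d$ for any positive definite $d\times d$ matrix $Y$, we have
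\begin{align*}
f(gN^{-1/2})-f(g)&=\sum_{p\in S}\log\det(Z_pN^{-1}Z_p^*)+\frac n3\log\det N\\
&\leq\tr(MN^{-1})-nd+\frac n3\log\det N=\frac n3\log\det N.
\end{align*}
Let $g$ run through a sequence along which $f(g)$ tends to $\inf f$.
Then $\liminf\det N\geq1$.
Among positive semidefinite matrices of order $3d$ and trace $3d$, only the identity has determinant at least $1$.
By compactness $N\to I$, and therefore $\tr M^2\to n^2d/3$.

For $\ell\in\mathcal L$ let $M_\ell=\sum_{p\in\ell}P_p$.
This Hermitian matrix has rank $r_\ell$ and trace $\abs{\ell}d$.
Summing the inequality $x^2\geq\abs{\ell}x-\abs{\ell}^2/4$ over its nonzero eigenvalues $x$ gives
\[ \tr M_\ell^2\geq\abs{\ell}^2d-\tfrac14\abs{\ell}^2r_\ell. \]
Each pair of elements of $S$ lies in exactly one $\ell$, so
\[ \sum_\ell\tr M_\ell^2=\tr M^2-nd+d\sum_\ell\abs{\ell}\quad\text{and}\quad\sum_\ell\abs{\ell}(\abs{\ell}-1)=n(n-1). \]
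Together these give $\frac14\sum_\ell\abs{\ell}^2r_\ell\geq n^2d-\tr M^2$, and the right-hand side tends to $2n^2d/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{division}]
Suppose first that some line contains exactly $n-m$ points of $S$, where $1\leq m<n/3$.
Each of the other $m$ points is joined to these points by $n-m$ distinct lines, of which at most $m-1$ contain a third point of $S$.
Hence
\[ t_2\geq m(n-2m+1)=n-1+(m-1)(n-2m-1)\geq n-1. \]
It remains to prove \eqref{langer} when no line contains more than $2n/3$ points.

By a theorem of Edmonds \cite{Edmonds}, the convex hull of the indicator vectors of the bases of a matroid on $S$ with rank function $r$ consists of the nonnegative vectors whose sum over $S$ is $r(S)$ and whose sum over each $S'\subseteq S$ is at most $r(S')$.
In our matroid of rank $3$, the constant vector $3/n$ satisfies these conditions.
Thus there is a random noncollinear triple that contains each point with probability $3/n$.

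Let $D$ be the division ring, and choose homogeneous coordinates $v_p\in D^3$ for each $p\in S$.
For each noncollinear triple $T$, the matrix $v_T$ with rows $v_p$, $p\in T$, satisfies $v_Tw_T=I$ for some matrix $w_T$ over $D$.
Let $\mathcal L$ consist of the intersections of $S$ with the lines that it spans.
In each $\ell\in\mathcal L$ fix two points $q,q'$, and write each $v_p$, $p\in\ell$, as $\alpha v_q+\beta v_{q'}$.
Let $F\subset D$ be a finite set containing all entries, coefficients, products and partial sums that occur in these identities.
Given $\eps>0$, choose $d$ and $\rho$ as in the definition of approximability.
Apply $\rho$ entrywise and put $X_p=\rho(v_p)$, a $d\times3d$ matrix.

Each of the nine entries of $v_Tw_T$ involves three products and two sums, so $X_T\rho(w_T)-I$ has rank at most $s=\lfloor45\eps d\rfloor$.
Similarly, $X_p-\rho(\alpha)X_q-\rho(\beta)X_{q'}$ has rank at most $s$.
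Therefore each $X_T$ has rank at least $3d-s$, and for each $\ell$ the rows of the $X_p$, $p\in\ell$, span a space of dimension at most $2d+ns$.

Now put $X_p'=X_p+G_pH_p$, where $G_p$ and $H_p$ are $d\times s$ and $s\times3d$ matrices of indeterminates.
For each noncollinear $T$, the matrix $X_T$ can be made invertible by adding a matrix of rank at most $s$, and the three $d\times3d$ blocks of that matrix also have rank at most $s$.
So $\det X_T'$ is a nonzero polynomial.
We give the indeterminates complex values at which none of these finitely many polynomials vanishes.
Lemma~\ref{matrices} then applies to the $X_p'$, with
\[ r_\ell\leq2d+2ns\leq(2+90n\eps)d. \]
Letting $\eps\to0$ we obtain $\sum_{k\geq2}k^2t_k\geq4n^2/3$.
Since $\sum_{k\geq2}k(k-1)t_k=n(n-1)$, it follows that
\[ \sum_{k\geq2}k(4-k)t_k=3\sum_{k\geq2}k^2t_k-4n(n-1)\geq4n, \]
which is \eqref{langer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quaternion}]
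The ring $\Quat$ embeds in $M_2(\C)$, so it is approximable.
By Theorem~\ref{division}, $t_2+t_3\geq n-1$.
\end{proof}

Equality in \eqref{langer} can occur with noncommuting coordinates.
If $G$ is any finite multiplicative subgroup of $D$ of order $m\geq3$, then the $3m$ points $(1,-g,0)$, $(0,1,-g)$, $(-g,0,1)$, $g\in G$, span three lines with $m$ points and $m^2$ further lines with three points, so that $\sum_{k\geq2}k^2t_k=4n^2/3$.

Kelly's argument \cite{Kelly} now shows that, over any approximable $D$, a finite nonplanar set $S\subset D^3$ has an ordinary line.
Indeed, projecting from a point $p\in S$ and applying Theorem~\ref{division} gives a plane through $p$ whose intersection with $S$ is noncollinear and is covered by at most three lines through $p$.
In characteristic zero such a planar set has an ordinary line \cite{PS}.

The next lemma supplies the examples mentioned in the introduction.
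Its proof is the construction used for amenable algebras in \cite{AP}.

\begin{lemma}\label{examples}
Let $K$ be a field of characteristic zero.
Every finite-dimensional division algebra over $K$ is approximable, as is the division ring of fractions of any Weyl algebra over $K$.
\end{lemma}

\begin{proof}
Let $D$ be one of these division rings, and let $F$ and $\eps$ be given.
We first find a finite-dimensional $K$-subspace $E\neq0$ of $D$ in which $E_0=\{v\in E: Fv\subseteq E\}$ has codimension at most $\eps\dim E$.
In the finite-dimensional case take $E=D$.
In the Weyl case let $R_j$ be the space of elements of total degree at most $j$ in the Weyl algebra.
For some $c$, the elements of $F$ can be written as $yz^{-1}$ with $y,z\in R_c$ and a common denominator $z$.
If $E=R_{j+c}$ then $zR_j\subseteq E_0$.
Since $\dim R_j$ is a polynomial in $j$, any sufficiently large $j$ will do.

Let $\pi\colon D\to E$ be a $K$-linear projection and define $\rho(x)\colon E\to E$ by $v\mapsto\pi(xv)$.
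Then $\rho$ is additive, $\rho(1)=I$, and $\rho(xy)$ agrees with $\rho(x)\rho(y)$ on $E_0$ for all $x,y\in F$.
Only finitely many values of $\rho$ matter.
Their matrix entries generate a subfield of $K$ that embeds in $\C$, and this embedding preserves ranks.
\end{proof}

We turn to grids.
Identify $\Quat$ with $\R^4$, with orthonormal basis $1,\qi,\qj,\qk$ and inner product $\ipr{x}{y}=\operatorname{Re}(x\overline y)$.
Multiplication by $q$ on either side multiplies inner products by $\abs{q}^2$.
The quaternions $\lambda$ with $\abs{\lambda}=\abs{1-\lambda}=1$ are exactly those of the form
\[ \lambda_u=\tfrac12(1+\sqrt3\,u), \]
where $u$ is a pure (imaginary) unit quaternion.
They satisfy
\begin{equation}\label{lambda}
\lambda_u(\lambda_u-1)=-1\quad\text{and}\quad\abs{\lambda_u-\lambda_{u'}}^2=\tfrac32\bigl(1-\ipr{u}{u'}\bigr).
\end{equation}
For distinct points $x,x'$ of a set $X\subset\Quat$, let $U_X(x,x')$ be the set of pure unit quaternions $u$ such that $x+\lambda_u(x'-x)\in X$.
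This set parametrises the equilateral triangles in $X$ with side $xx'$, and $U_X(x',x)=-U_X(x,x')$.

\begin{lemma}\label{tetrahedron}
Let $B\subset\Quat$ have diameter $\Delta>0$ and contain the vertices of a regular tetrahedron with edge length $\Delta$.
Then for every nonzero pure quaternion $w$ there are distinct vertices $b,b'$ of this tetrahedron such that $\ipr{w}{u}\geq0$ for all $u\in U_B(b,b')$.
\end{lemma}

\begin{proof}
Every orientation-preserving similarity of $\R^4$ has the form $x\mapsto qxq'+c$ with $\abs{q}=1$, and it replaces each set $U_B(b,b')$ by $qU_B(b,b')q^{-1}$.
We may therefore apply such a map to $B$, provided that we replace $w$ by $qwq^{-1}$.
Since a tetrahedron lies in a hyperplane, we may assume that $\Delta=\sqrt8$ and that the vertices are
\[ b_1=-\qi+\qj-\qk,\quad b_2=-\qi-\qj+\qk,\quad b_3=\qi-\qj-\qk,\quad b_4=\qi+\qj+\qk. \]
If $x\mapsto qxq^{-1}$ is a rotation of the cube with vertices $\pm\qi\pm\qj\pm\qk$, then one of the two maps $x\mapsto\pm qxq^{-1}$ preserves the tetrahedron.
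So we may apply any rotation of the cube to $w$.
We may also replace $w$ by $-w$, by interchanging $b$ and $b'$.
After scaling $w$, we may thus assume that
\[ w=s\qi+t\qj+\qk,\qquad0\leq s\leq t\leq1. \]

We show that $(b_1,b_2)$ or $(b_2,b_3)$ is the required pair.
If not, there are $u\in U_B(b_1,b_2)$ and $u'\in U_B(b_2,b_3)$ with $\ipr{w}{u}<0$ and $\ipr{w}{u'}<0$.
The corresponding points of $B$ are
\[ x=-\qi+\sqrt3\,u(\qk-\qj)\quad\text{and}\quad x'=-\qj+\sqrt3\,u'(\qi-\qk). \]
As $x+\qi$ is orthogonal to $\qk-\qj$ and $x'+\qj$ is orthogonal to $\qi-\qk$, we can write
\[ x=h+p\qi+y(\qj+\qk)\quad\text{and}\quad x'=-h'+p'\qj+y'(\qi+\qk) \]
with real coefficients satisfying
\begin{equation}\label{sphere}
h^2+(1+p)^2+2y^2=6=h'^2+(1+p')^2+2y'^2.
\end{equation}
The point $x$ is at least as close to $b_3$ and $b_4$ as it is to $b_1$.
This says that $p\pm2y\geq-p$, so $\abs{y}\leq p$.
In the same way $\abs{y'}\leq p'$.
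Next,
\begin{align*}
w(\qk-\qj)&=-(1-t)+(1+t)\qi-s(\qj+\qk),\\
w(\qi-\qk)&=(1-s)+(1+s)\qj-t(\qi+\qk).
\end{align*}
The inner products of these two quaternions with $x+\qi$ and $x'+\qj$, respectively, are $2\sqrt3\ipr{w}{u}$ and $2\sqrt3\ipr{w}{u'}$, which are negative.
Therefore
\begin{align*}
(1-t)h&>(1+t)(1+p)-2sy\geq(1+t)+(1-t)p,\\
(1-s)h'&>(1+s)(1+p')-2ty'\geq1+(1-2t)p'.
\end{align*}
The first line gives $t<1$ and $h>p+(1+t)/(1-t)$.
Since $h<3$ by \eqref{sphere}, we have $t<1/2$.
The second line then gives $h'>1+(1-2t)p'$.

If $t\geq1/3$, then $h>2$ and $h'>1$, so $h+h'>3$.
If $t<1/3$, then $h>1+p$ and $h'>1+p'/3$.
In this case $h>8/5$, as otherwise $p<3/5$ and the left-hand side of \eqref{sphere} is less than $(64+64+18)/25<6$.
Also $h'>5/4$, as otherwise $p'<3/4$ and the right-hand side of \eqref{sphere} is less than $(25+49+18)/16<6$.
In both cases
\[ \abs{x-x'}\geq h+h'>\frac{57}{20}>\sqrt8, \]
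which is impossible because $B$ has diameter $\sqrt8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{grid}]
Let $\delta$ be the smallest distance between distinct points of $A$, and let $\Delta$ be the diameter of $B$.
Call an ordered pair of points of $A$ at distance $\delta$ \emph{short}, and an ordered pair of points of $B$ at distance $\Delta$ \emph{long}.
Suppose that for every short pair $(a,a')$ and every long pair $(b,b')$ the grid contains a third point
\[ (a,b)+\lambda(a'-a,b'-b),\qquad\lambda\neq0,1. \]
The first coordinate shows that $\abs{\lambda},\abs{1-\lambda}\geq1$, and the second that $\abs{\lambda},\abs{1-\lambda}\leq1$.
Hence $\lambda=\lambda_u$ for some $u$, and so
\begin{equation}\label{meet}
U_A(a,a')\cap U_B(b,b')\neq\emptyset\quad\text{for all short $(a,a')$ and long $(b,b')$.}
\end{equation}

Suppose first that $B$ contains a regular tetrahedron with edge length $\Delta$.
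Choose an $\R$-linear function $\phi\colon\Quat\to\R$ that is injective on $A$, and a short pair $(a,a')$ that maximises $\phi(a)+\phi(a')$.
Let $u\in U_A(a,a')$ and $a''=a+\lambda_u(a'-a)$.
Both $(a,a'')$ and $(a',a'')$ are short, so
\[ \phi(a'')\leq\min\{\phi(a),\phi(a')\}<\tfrac12\bigl(\phi(a)+\phi(a')\bigr). \]
This means that $\phi(u(a'-a))<0$.
The left-hand side is linear in $u$, so there is a pure quaternion $w$ with $\ipr{w}{u}<0$ for all $u\in U_A(a,a')$.
This set is nonempty by \eqref{meet}, so $w\neq0$.
Lemma~\ref{tetrahedron} now gives a long pair $(b,b')$ with $U_B(b,b')$ disjoint from $U_A(a,a')$, contrary to \eqref{meet}.

Now suppose that $B$ contains no such tetrahedron.
Fix a long pair $(b,b')$ and put $U=U_B(b,b')$.
Any two points of $B$ that form equilateral triangles with $b$ and $b'$ are at distance less than $\Delta$.
By \eqref{lambda},
\begin{equation}\label{cap}
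\ipr{u}{u'}>\tfrac13\quad\text{for all }u,u'\in U.
\end{equation}
On the other hand, if $(a,a')$ is short, then \eqref{lambda} and the minimality of $\delta$ give $\ipr{u}{u'}\leq\frac13$ for all distinct $u,u'\in U_A(a,a')$.
Together with \eqref{meet}, this shows that $U_A(a,a')\cap U$ has exactly one element $u$.
Put $a''=a+\lambda_u(a'-a)$.
By \eqref{lambda},
\[ a'+\lambda_u(a''-a')=a\quad\text{and}\quad a''+\lambda_u(a-a'')=a', \]
so the same $u$ is the element of $U$ associated with the short pairs $(a',a'')$ and $(a'',a)$.
Consequently the short pairs are partitioned into oriented triangles $\{(a,a'),(a',a''),(a'',a)\}$ of this kind.

Fix $w\in U$ and let $\omega(x,y)=\ipr{wx}{y}$.
This real bilinear form is alternating because $w$ is pure.
For each triangle of the partition, \eqref{cap} gives
\begin{align*}
\omega(a,a')+\omega(a',a'')+\omega(a'',a)&=\omega(a'-a,a''-a)\\
&=\delta^2\ipr{w}{\lambda_u}=\tfrac{\sqrt3}{2}\,\delta^2\ipr{w}{u}>0.
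\end{align*}
So the sum of $\omega(a,a')$ over all short pairs is positive.
But this sum is zero, since the terms for $(a,a')$ and $(a',a)$ cancel.
This contradiction proves the theorem.
\end{proof}

We have not been able to decide whether Theorem~\ref{division} holds over every division ring of characteristic zero.
The proof of Theorem~\ref{grid} depends on the geometry of $\R^4$, and we do not know whether an ordinary line exists in every grid over a finite-dimensional division algebra of characteristic zero.

\end{document}
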